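\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{define}{\par\medskip\noindent{\bf Definition:}}{\par\medskip}
\newenvironment{rem}{\par\medskip\noindent{\bf Remark:}}{\par\medskip}
\newenvironment{ex}[1]{\par\medskip\noindent{\bf Example #1:}}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}}{\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\Aff}{{\bf A}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ini}{\mathop{\rm in}\nolimits}

\begin{document}

\title{Quadratic initial ideals, complete intersections,\\ and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eisenbud, Reeves and Totaro asked for a characterization of the homogeneous ideals that have a quadratic initial ideal for some choice of variables and monomial order. We show that this problem contains the problem of rational points on all projective varieties. For every projective scheme $Z$ over an infinite field $k$ we construct a smooth complete intersection of quadrics whose ideal admits a quadratic initial ideal over an extension field $K$ if and only if $Z$ has a $K$-point.

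In characteristic 0 there is also an explicit version, without smoothness, which shows that the question is NP-hard even for regular sequences of quadrics. Over a number field the question is equivalent to Hilbert's tenth problem. By the recent negative solution of that problem over $\QQ$, no algorithm decides whether the ideal of a smooth complete intersection of quadrics admits a quadratic initial ideal over $\QQ$.

For Artinian complete intersections over an algebraically closed field of characteristic 0 we give a necessary and sufficient condition that can be tested by linear algebra.
\end{abstract}

Notation: The field $k$ is infinite, $\bar k$ is its algebraic closure, and $S$ is a polynomial ring over $k$ in $r$ variables of degree 1. Ideals are homogeneous. For an extension field $K$ of $k$ we put $S_K=S\otimes_kK$ and $I_K=IS_K$. The {\bf rank} of a quadric is the rank of its matrix of second partial derivatives, which we call its Hessian. It does not depend on the variables or on the field.

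\begin{define}
For an ideal $I\subset S$, let $\Delta_K(I)$ be the least $d$ such that, for some basis of $(S_K)_1$ and some order on the monomials in that basis, the initial ideal $\ini(I_K)$ is generated in degrees $\leq d$. A nonzero ideal generated by quadrics {\bf admits a quadratic initial ideal over $K$} if $\Delta_K(I)=2$. The ring $S_K/I_K$ is then often called G-quadratic.
\end{define}

\section{Introduction and main results}
\label{intro}

The usual way to show that a commutative graded ring is a Koszul algebra is to find variables and an order in which its ideal has a Gr\"obner basis of quadrics. Eisenbud, Reeves and Totaro [ERT94] proved that this can be done for all high Veronese subrings of a standard graded ring. They also found that it cannot be done for every Koszul algebra. An ideal with a quadratic initial ideal contains quadrics of low rank, and a general complete intersection of sufficiently many quadrics, of fixed dimension, has none, although it is Koszul. They then posed the problem of deciding exactly which ideals admit a quadratic initial ideal.

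Answers are known for rings that are small in some sense. Conca [Co00], [Co09] treated Artinian rings whose quadratic part has dimension at most 3, and D'Al\`\i\ [DA17] gave further Koszul algebras of this size that are not G-quadratic. Mantero and Mastroeni [MaMa21] studied ideals with few generators, and asked whether the property can be gained by extending the ground field. When the variables are fixed and only the order is sought, one has the Gr\"obner basis detection problem of Gritzmann and Sturmfels [GrSt93]. Sturmfels and Wiegelmann [StWi97] proved it NP-hard, for polynomials of arbitrary degree. That problem is a finite search, and does not depend on the field.

Our main result is that, once the variables may be changed, the problem is as complicated as the existence of points on an arbitrary projective scheme. This happens already for the best behaved Koszul algebras.

\begin{thm}
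\label{main}
Let $Z$ be a projective scheme over $k$. There is a smooth complete intersection of quadrics $X\subset\PP^{r-1}_k$ of positive dimension, with ideal $I$, such that for every extension field $K$ of $k$
$$\Delta_K(I)=2\quad\Longleftrightarrow\quad Z(K)\neq\emptyset .$$
\end{thm}

The proof makes a general choice of coefficients. If we give up smoothness, the coefficients can be written down.

\begin{thm}
\label{explicit}
Suppose that $k$ has characteristic $0$. To each system $f=(f_1,\ldots,f_m)$ of quadratic forms over $k$ in $s\geq1$ variables one can attach a regular sequence of quadrics, generating an ideal $I(f)$, such that for every extension field $K$ of $k$
$$\Delta_K(I(f))=2\quad\Longleftrightarrow\quad f \mbox{ has a nonzero solution in } K^s .$$
The coefficients of these quadrics are polynomials over $\ZZ$ of degree $\leq1$ in the coefficients of $f$, and can be written down in time polynomial in $s$ and $m$.
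\end{thm}

Recall that Hilbert's tenth problem over a number field $k$ asks for an algorithm to decide whether a system of polynomial equations over $k$ has a solution in $k$.

\begin{cor}
\label{hard}
{\rm (a)} Let $K$ be any field of characteristic $0$. It is NP-hard to decide whether a regular sequence of quadrics with integer coefficients generates an ideal that admits a quadratic initial ideal over $K$.

{\rm (b)} Let $k$ be a number field. If one of the following problems has an algorithmic solution, then all three do:
\begin{enumerate}
\item Hilbert's tenth problem over $k$;
\item to decide whether $\Delta_k(I)=2$, for ideals $I$ generated by quadrics;
\item to decide whether $\Delta_k(I)=2$, for the ideals of smooth complete intersections of quadrics.
\end{enumerate}
\end{cor}

Hilbert's tenth problem over $\QQ$ is shown to be unsolvable in the recent preprint [OA26], and Bhargava and Burungale [BhBu26] prove the stronger statement that $\ZZ$ is a Diophantine subset of $\QQ$. With either result, Corollary \ref{hard} gives the following answer to the problem of [ERT94]:

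\smallskip
{\sl Over $\QQ$, no effectively checkable condition characterizes the ideals that admit a quadratic initial ideal, even among the ideals of smooth complete intersections of quadrics.}
\smallskip

\noindent
These preprints are used only here and in Example 4.

The idea of the construction is to make $Z$ the locus of quadrics of low rank in $I$. Expressing equations as a rank condition on a linear space of matrices is a familiar device; see Buss, Frandsen and Shallit [BFS99]. Two more things are needed here. The rank that counts as low is determined by the dimension of $S/I$, so we must cut this dimension down without creating any new quadrics of low rank. And a single quadric of low rank must lead to a Gr\"obner basis for the whole ideal. We give the construction in section \ref{construction} and prove Theorem \ref{main} in section \ref{lowrank}. Theorem \ref{explicit} and Corollary \ref{hard} are proved in section \ref{algorithms}.

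Our examples have large dimension. In dimension zero there is a simple criterion.

\begin{define}
Let $N(I)\subset S_1$ be the span of the third partial derivatives of all the quartic forms whose second partial derivatives lie in $I$. Starting from $S^{(0)}=S$ and $I^{(0)}=I$, set $S^{(i+1)}=S^{(i)}/(N(I^{(i)}))$, and let $I^{(i+1)}$ be the image of $I$ in this polynomial ring.
\end{define}

\begin{thm}
\label{artinian}
Let $k$ be algebraically closed of characteristic $0$, and let $I\subset S$ be generated by a regular sequence of $r$ quadrics. Then $I$ admits a quadratic initial ideal if and only if $S^{(r)}=k$.
\end{thm}

Each $N(I^{(i)})$ is found by solving linear equations in $O(r^4)$ unknowns, so the test takes polynomially many field operations. The proof is in section \ref{dimzero}.

\section{Quadrics attached to a projective scheme}
\label{construction}

After a Veronese embedding we may assume that $Z\subset\PP^s$, with $s\geq1$, is defined by quadratic forms $f_1,\ldots,f_m$ in $t_0,\ldots,t_s$ (see [Mu70]). Let $T=k^{s+1}$, with standard basis $e_0,\ldots,e_s$. If $f_l=\sum_{i\leq j}f_{lij}t_it_j$, let
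$$A:T\times T\longrightarrow k^b,\qquad b=\binom{s+1}{2}+m,$$
be the bilinear map whose components at $(t,v)$ are
$$t_iv_j-t_jv_i\quad(i<j),\qquad\qquad \sum_{i\leq j}f_{lij}t_iv_j\quad(1\leq l\leq m).$$
For any extension $K$ and any nonzero $t\in K^{s+1}$ we have
\begin{equation}
\label{kernel}
\ker A(t,-)=\begin{cases}Kt&\mbox{if }[t]\in Z(K),\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
Indeed the first components vanish exactly when $v$ is a multiple of $t$, and at $v=t$ the others are the values $f_l(t)$.

Fix an integer $\zeta\geq0$ and a nonzero $\epsilon\in k$; both will be specified later. Put
$$\mu=(s+1)^3,\qquad \nu=(s+1)^2b,\qquad n=\mu+\zeta-1,$$
$$L=(n+2)(s+\nu+2n+3).$$
We take $S$ to be the polynomial ring in the following variables:
\begin{itemize}
\item for each $\gamma\in\{0,\ldots,s\}^2$, a vector $v^\gamma=(v^\gamma_0,\ldots,v^\gamma_s)$ and a vector $u^\gamma=(u^\gamma_1,\ldots,u^\gamma_b)$;
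\item $p_1,\ldots,p_s$, \ $z_1,\ldots,z_\zeta$, \ and $y_1,\ldots,y_L$.
\end{itemize}
There are $\mu$ variables $v$ and $\nu$ variables $u$. Let $U$ be the set of the $n+1$ variables $v$ and $z$. We write $(z)$, $(U)$ and $(U,p,u)$ for the ideals generated by the indicated variables.

For $0\leq a\leq s$, list the elements of $\{0,\ldots,s\}\setminus\{a\}$ in increasing order as $j(1,a),\ldots,j(s,a)$. For $t\in T$ define
\begin{eqnarray*}
q^0_t&=&\epsilon\sum_{a=0}^s t_a\bigl(v^{(0,a)}_a\bigr)^2
\;+\;\sum_{i=1}^sp_i\sum_{a=0}^s\Bigl(t_{j(i,a)}\,v^{(i,a)}_a-t_a\,v^{(i,a)}_{j(i,a)}\Bigr)\\
&&+\;\sum_\gamma u^\gamma\cdot A(t,v^\gamma).
\end{eqnarray*}
This quadric lies in $(U)$ and depends linearly on $t$.

\begin{define}
An {\bf admissible system} for $Z$ consists of quadrics
$$\begin{array}{lll}
q_t=q_t^0+\sum_a t_a\alpha_a&(t\in T),&\alpha_a\in(z)_2,\\[1mm]
g_u=u^2+\beta_u&(\mbox{one for each variable }u),&\beta_u\in(U)_2,\\[1mm]
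h_j=y_j^2+y_jy_{j-1}+\delta_j&(1\leq j\leq L),&\delta_j\in(U,p,u)_2,
\end{array}$$
where $y_0=0$. Its ideal $I$ is generated by $q_{e_0},\ldots,q_{e_s}$, the $g_u$ and the $h_j$.
\end{define}

The number of generators is $c=s+1+\nu+L$, and the number of variables is $r=c+n$. The admissible systems form an affine space $\cal A$, whose coordinates are the coefficients of the $\alpha_a$, $\beta_u$ and $\delta_j$. One implication of Theorem \ref{main} holds for all of them.

\begin{prop}
\label{yes}
Let $I$ be the ideal of an admissible system. If $Z(K)\neq\emptyset$, then $I$ admits a quadratic initial ideal over $K$.
\end{prop}

\begin{pf}
Let $[t]\in Z(K)$, and scale $t$ so that $t_a=1$ for some index $a$, which we now fix. In each block $v^\gamma$ we take as new variables
$$\lambda_\gamma=v^\gamma_a,\qquad w^\gamma_j=v^\gamma_j-t_jv^\gamma_a\quad(j\neq a).$$
Thus $v^\gamma=\lambda_\gamma t+w^\gamma$, where $w^\gamma_a=0$. Give the variables the following weights:
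$$\begin{array}{c|cccccc}
\mbox{variable}&w,\ z&\lambda_{(i,a')}\ (a'\neq a)&\lambda_{(i,a)}&u&p&y\\ \hline
\mbox{weight}&0&10&11&15&16&17
\end{array}$$
Order the monomials first by degree, then by weight, and then by a lexicographic order in which $y_L>\cdots>y_1$. The vectors $t$ and $e_{j(1,a)},\ldots,e_{j(s,a)}$ form a basis of $K^{s+1}$, so the corresponding quadrics $q$, with the $g_u$ and $h_j$, generate $I_K$. We find their initial monomials.

Consider first $q_t$. The first sum in $q^0_t$ is $\epsilon\lambda_{(0,a)}^2$, of weight 22, plus terms of weight $\leq20$. The coefficient of $p_i$ vanishes when every $v^\gamma$ is a multiple of $t$, so it is a linear form in the variables $w$. By (\ref{kernel}) we have $A(t,v^\gamma)=A(t,w^\gamma)$. Hence the terms of the second and third sums have weight $\leq16$. The monomials of $(z)_2$ have weight $\leq17$. So the initial monomial of $q_t$ is $\lambda_{(0,a)}^2$.

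Next let $j=j(i,a)$ with $1\leq i\leq s$. In the second sum of $q^0_{e_j}$, the summand with indices $(i',a)$ is $p_i\lambda_{(i,a)}$ if $i'=i$, and is zero otherwise. This monomial has weight 27. The terms of the summands with indices $(i',a')$, $a'\neq a$, have weight $\leq26$, and so do those of the third sum. All other terms have weight $\leq22$. So the initial monomial of $q_{e_j}$ is $p_i\lambda_{(i,a)}$.

The monomial $u^2$ has weight 30 and the monomials of $(U)_2$ have weight $\leq28$, so the initial monomial of $g_u$ is $u^2$. Finally $y_j^2$ has weight 34, it is larger than $y_jy_{j-1}$, and the monomials of $(U,p,u)_2$ have weight $\leq33$. So the initial monomial of $h_j$ is $y_j^2$.

The $c$ monomials we have found are pairwise relatively prime. By Buchberger's criterion the generators form a Gr\"obner basis.
\end{pf}

\section{The quadrics of low rank}
\label{lowrank}

For the converse we use the first case of the obstruction in [ERT94, section 6]. We recall its short proof, which is valid in every characteristic.

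\begin{lem}
\label{obstruction}
Suppose that $\dim S/I\leq n<r$ and that $I$ admits a quadratic initial ideal over $K$. Then $I_K$ contains a nonzero quadric of rank $\leq2n+1$.
\end{lem}

\begin{pf}
Let $x_1>\cdots>x_r$ be the variables for which $\ini(I_K)$ is quadratic. As $\dim S_K/\ini(I_K)\leq n$, some quadratic monomial of $\ini(I_K)$ involves only $x_{r-n},\ldots,x_r$. It is the initial monomial of a quadric $q\in I_K$, and every monomial of $q$ is then $\leq x_{r-n}^2$. A quadratic monomial smaller than $x_{r-n}^2$ is divisible by one of the last $n$ variables. So $q$ is a multiple of $x_{r-n}^2$ plus a sum of $n$ products of linear forms.
\end{pf}

For a quadric $q$, let $M(q)$ be the $(n+1)\times L$ matrix of the coefficients in $q$ of the monomials $xy_j$ with $x\in U$. We write a linear combination of the quadrics of an admissible system as
\begin{equation}
\label{combination}
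q=q_t+\sum_u\xi_ug_u+\sum_j\eta_jh_j .
\end{equation}

\begin{define}
An admissible system is {\bf nondegenerate} if the following hold for coefficients $t,\xi,\eta$ in $\bar k$:
\begin{enumerate}
\item[(A)] Let $J\subset\{1,\ldots,L\}$ have at most $2n+2$ elements. If $(\xi,\eta)\neq0$ and $\eta_j=0$ for $j\notin J$, then the columns of $M(q)$ with indices outside $J$ span a space of dimension $n+1$.
\item[(B)] If $t\neq0$, then the $\zeta$ rows of $M(q_t)$ belonging to the variables $z$ are linearly independent.
\end{enumerate}
\end{define}

Each condition says that certain locally closed sets defined over $k$ have no points over $\bar k$. The conditions therefore continue to hold for coefficients in any extension field of $k$.

\begin{prop}
\label{no}
Let $I$ be the ideal of a nondegenerate admissible system. Every nonzero quadric of rank $\leq2n+1$ in $I_K$ has the form $q_t$ with $[t]\in Z(K)$.
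\end{prop}

\begin{pf}
We will use the following observation twice. Let $Y$ be a set of variables disjoint from $U$, and suppose that no monomial of $q$ involves only variables of $Y$. If the block of the Hessian with rows $U$ and columns $Y$ has rank $n+1$, then $q$ has rank $\geq2n+2$. Indeed the Hessian then has a submatrix
$$\begin{pmatrix}*&M_0\\ M_0^{\,\rm tr}&0\end{pmatrix}$$
with $M_0$ invertible of size $n+1$, and such a matrix is invertible.

Let $q$, written as in (\ref{combination}), be nonzero of rank $\leq2n+1$, and put $J=\{j\mid\eta_j\neq0\}$. The part of $q$ that involves only the variables $y$ is
$$\sum_{j\in J}\eta_j(y_j^2+y_jy_{j-1}).$$
Consider the submatrix of the Hessian with rows $y_j$ and columns $y_{j'-1}$, where $j$ and $j'$ run over $J\setminus\{1\}$. Its entry in position $(j,j')$ is zero if $j'<j$ and is $\eta_j$ if $j'=j$. Thus $q$ has rank $\geq|J|-1$, and so $|J|\leq2n+2$.

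If $(\xi,\eta)\neq0$, then by (A) the observation applies with $Y=\{y_j\mid j\notin J\}$, which is a contradiction. Hence $q=q_t$ with $t\neq0$.

Suppose that $[t]\notin Z(K)$, and let $Y$ consist of all the variables $u$ and $y$. No monomial of $q_t$ involves only these, since $q_t\in(U)$. The block of the Hessian with rows $(v,z)$ and columns $(u,y)$ has the form
$$\begin{pmatrix}M_1&0\\ *&M_2\end{pmatrix}.$$
Here $M_1$ is the direct sum of $(s+1)^2$ copies of the transposed matrix of $A(t,-)$, so it has rank $\mu$ by (\ref{kernel}). The matrix $M_2$ has rank $\zeta$ by (B). The block has rank $\mu+\zeta=n+1$, and the observation again gives a contradiction.
\end{pf}

It remains to find nondegenerate systems that define smooth complete intersections. We work over $\bar k$, and say that a property holds for a general system if it holds on a dense open subset of $\cal A$. We will repeatedly use the following dimension count. If $\Sigma\subset B\times\cal A$ is constructible, and each fiber of $\Sigma$ over $B$ has codimension $>\dim B$ in $\cal A$, then a general point of $\cal A$ is not in the image of $\Sigma$.

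\begin{lem}
\label{general}
A general admissible system is nondegenerate.
\end{lem}

\begin{pf}
Fix $J$ as in (A). The triples $(t,\xi,\eta)$ that occur there, taken up to a scalar, form a variety of dimension at most $s+\nu+2n+2$. Fix one of them. Since $(\xi,\eta)\neq0$, and since the $\beta_u$ and $\delta_j$ may contain every monomial $xy_j$ with $x\in U$, the matrix $M(q)$ is a surjective affine linear function on $\cal A$. So the condition in (A) fails in codimension
$$(L-|J|)-n\;\geq\;L-3n-2\;>\;s+\nu+2n+2 .$$
There are finitely many $J$, so (A) holds for a general system.

Condition (B) is empty if $\zeta=0$. Otherwise, for fixed $[t]\in\PP^s$, the $\zeta\times L$ matrix in (B) is a surjective linear function on $\cal A$. It drops rank in codimension $L-\zeta+1>s$.
\end{pf}

\begin{lem}
\label{smooth}
Let $\zeta=\mu+\nu+2s$. For a general admissible system, the Jacobian matrix of the $c$ generators has rank $c$ at every point of their zero scheme $X\subset\PP^{r-1}$.
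\end{lem}

\begin{pf}
First consider a point at which some $z_l\neq0$. We may add to each generator, independently, the product of $z_l$ and an arbitrary linear form. In the chart $z_l=1$, the values and first derivatives of the generators at the point are therefore a surjective affine linear function on $\cal A$. That the values vanish and the derivatives have rank $<c$ is a condition of codimension $c+(r-c)=r>r-1$. So for a general system the assertion holds outside the linear subspace $P=\{z_1=\cdots=z_\zeta=0\}$.

Next consider the restrictions of $h_1,\ldots,h_L$ to $P$. The forms $y_j^2+y_jy_{j-1}$ have no common zero except $y=0$, so at every common zero of the $h_j$ in $P$ one of the variables $v,p,u$ is nonzero. The argument just given applies with this variable in place of $z_l$. Thus for a general system:
\begin{quote}
$(*)$ \ At each point of $X\cap P$, the partial derivatives of $h_1,\ldots,h_L$ with respect to the variables other than $z$ form a matrix of rank $L$.
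\end{quote}

For every admissible system, $X\cap P$ is disjoint from the subspace of $P$ on which all the variables $v$ and $p$ vanish. For there the equations $g_u$ give $u=0$, and the equations $h_j$ then give $y=0$. It follows that
$$\dim(X\cap P)\leq\mu+s-1 .$$

Write ${\cal A}={\cal A}'\times{\cal A}''$, where the coordinates on ${\cal A}''$ are the coefficients of the monomials in $(z)$. The scheme $X\cap P$, and the columns of the Jacobian along $P$ that belong to the variables other than $z$, depend only on the point of ${\cal A}'$. Fix a point of ${\cal A}'$ that satisfies $(*)$, and a point $x\in X\cap P$. The row vectors that annihilate those columns at $x$ form a space of dimension $d\leq c-L=s+1+\nu$. If $d=0$ the Jacobian has rank $c$ at $x$.

Suppose $d>0$. The remaining columns at $x$ form a $c\times\zeta$ matrix, which is a surjective linear function on ${\cal A}''$. The Jacobian has rank $<c$ exactly when the induced $d\times\zeta$ matrix has rank $<d$. In ${\cal A}''$ this is a condition of codimension
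$$\zeta-d+1\;\geq\;\zeta-s-\nu\;=\;\mu+s\;>\;\dim(X\cap P).$$
So the systems for which the assertion fails somewhere on $P$ form a constructible set that is not dense in the general fiber of ${\cal A}\to{\cal A}'$. It is therefore not dense in $\cal A$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Take $\epsilon=1$ and $\zeta=\mu+\nu+2s$. Since $k$ is infinite, there is an admissible system with coefficients in $k$ that satisfies the conclusions of Lemmas \ref{general} and \ref{smooth}. Its $c$ generators define a smooth scheme $X$ of codimension $c$ and dimension $n-1\geq1$. They form a regular sequence, they generate the homogeneous ideal $I$ of $X$, and $\dim S/I=n$.

If $Z(K)\neq\emptyset$, then $\Delta_K(I)=2$ by Proposition \ref{yes}. If $\Delta_K(I)=2$, then Lemma \ref{obstruction} gives a nonzero quadric of rank $\leq2n+1$ in $I_K$, and Proposition \ref{no} gives a point of $Z(K)$.
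\end{pf}

\section{Comments on the construction}
\label{comments}

If $[t]\in Z$, then in the variables of Proposition \ref{yes} the quadric $q_t-\epsilon\lambda_{(0,a)}^2$ lies in an ideal generated by $n$ linear forms. So $q_t$ has rank $\leq2n+1$, and the locus of quadrics of rank $\leq2n+1$ in the linear system $|I_2|$ is exactly $Z$, as a set. For our ideals the obstruction of [ERT94] is thus the only one, and the whole difficulty lies in deciding whether it vanishes.

A complete intersection of quadrics is Koszul [BaFr85], and its Hilbert function, its Betti numbers and the Poincar\'e series of its residue field depend only on $r$ and $c$. None of these invariants carries any information about the rational points of $Z$.

\begin{ex}{1}
The ideal $(x^2-y^2,xy)$ admits a quadratic initial ideal over $\QQ(i)$, where it is generated by $(x\pm iy)^2$. It does not over $\RR$, where it contains no nonzero square of a linear form. This already shows that the property depends on the field, as asked in [MaMa21, Question 3.7]. Theorem \ref{main} shows that the dependence can be prescribed. Taking $Z={\rm Spec}\,F$ for a finite extension $F$ of $k$, we get a smooth complete intersection whose ideal admits a quadratic initial ideal over $K$ exactly when $F$ has a $k$-embedding in $K$.
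\end{ex}

\begin{ex}{2}
Let $Z$ be Selmer's curve $3t_0^3+4t_1^3+5t_2^3=0$, which has points over $\RR$ and over every $\QQ_p$, but none over $\QQ$ [Se51]. The corresponding ideal admits a quadratic initial ideal over every completion of $\QQ$, but not over $\QQ$.
\end{ex}

When $Z(K)$ is empty we have shown only that $\Delta_K(I)\geq3$. We do not know whether the construction can be arranged so that $\Delta_K(I)$ is then large, nor whether Theorem \ref{main} holds for all schemes of finite type.

\section{Explicit equations and algorithms}
\label{algorithms}

\begin{pf}[Proof of Theorem \ref{explicit}]
Call the variables of $f$ by the names $t_1,\ldots,t_s$. We adjoin a variable $t_0$ and the equation $t_0^2=0$. This does not change the solutions, and it makes $A(e_0,e_0)$ a vector of integers. We apply section \ref{construction} to the resulting scheme $Z\subset\PP^s$, with
$$\zeta=0,\qquad\epsilon=1/2 .$$
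Thus $n+1=\mu$ and $\alpha_a=0$. Number the variables $v$ as $x_0,\ldots,x_n$. Number the quadrics $g_u$ and $h_j$ together by $\kappa=1,\ldots,\nu+L$, and take the term $\beta_u$ or $\delta_j$ of the $\kappa$-th one to be
$$\sum_{l=0}^n\ \sum_{i=1}^L i^{\,(n+1)\kappa+l}\,x_l\,y_i .$$
Let $I(f)$ be the ideal of this admissible system. If we use $2q_{e_a}$ in place of $q_{e_a}$, its generators have the form stated in the theorem. The numbers $r$ and $c$, and the numbers of digits of the coefficients, are bounded by polynomials in $s$ and $m$.

\smallskip
{\em The system is nondegenerate.} Condition (B) is empty, and $M(q_t)=0$. In the situation of (A), write $(\xi,\eta)=(\omega_\kappa)$; at most $\nu+2n+2$ of the $\omega_\kappa$ are nonzero. If (A) fails, there is a nonzero vector $(\theta_0,\ldots,\theta_n)$ such that the polynomial
$$\sum_{\kappa,l}\omega_\kappa\theta_l\,\tau^{(n+1)\kappa+l}$$
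vanishes at $\tau=i$ for all $i\in\{1,\ldots,L\}\setminus J$. The exponents are distinct, so this polynomial is nonzero. Its number $N$ of terms satisfies
$$N\leq(n+1)(\nu+2n+2)\leq L-|J| .$$
By Descartes' rule of signs a nonzero real polynomial with at most $N$ terms has fewer than $N$ positive roots. So the matrix of the values of $N$ distinct powers of $\tau$ at $N$ distinct positive integers has nonzero determinant. It is an integer matrix, and hence is invertible over every field of characteristic 0. This is a contradiction.

\smallskip
{\em The generators form a regular sequence.} We must show that their zero set $C\subset\Aff^r$ over $\bar k$ has dimension $\leq n$. Let $\pi:C\to\Aff^{n+1}$ be the projection to the coordinates $v$. The $g_u$ and $h_j$ do not involve $p$. As polynomials in $u$ and $y$ over $\ZZ[v]$ they are monic, with initial terms $u^2$ and $y_j^2$ for a graded order with $y_L>\cdots>y_1$. Hence
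$$D=\ZZ[v,u,y]/(g_u,h_j)$$
is a finite $\ZZ[v]$-module. The other equations have the form
$$Q(v)\,p+(\mbox{terms in $v$ and $u$})=0,$$
where $Q(v)$ is an $(s+1)\times s$ matrix of linear forms. The $i$-th column of $Q(v)$ involves only the blocks $v^{(i,a)}$, $0\leq a\leq s$. It becomes $e_a$ if we put $v^{(i,a)}_{j(i,a)}=-1$ and all other variables equal to zero. So $v\mapsto Q(v)$ is a linear surjection onto the space of all $(s+1)\times s$ matrices.

For $d\geq1$, the locus where $Q(v)$ has rank $s-d$ therefore has codimension $d(d+1)$. The fibers of $\pi$ over it have dimension $\leq d$. This part of $C$ has dimension at most $n+1-d^2\leq n$.

Over the open set $\Omega$ where $Q(v)$ has rank $s$, the equations determine $p$, locally on $\Omega$, as a regular function of $v$ and $u$. So $\pi$ is finite over $\Omega$, and its image there is closed. It suffices to find one point of $\Omega$ outside the image. Put $v^{(i,0)}=e_0$ for $0\leq i\leq s$, and let all the other blocks be zero. The $i$-th column of $Q(v)$ is then $e_i$, so this point lies in $\Omega$. Over it the equation $q_{e_0}=0$ reads
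$$\frac12+\sum_{i=0}^su^{(i,0)}\cdot A(e_0,e_0)=0 .$$
Since $D$ is finite over $\ZZ[v]$, the coordinates $u$ of any point of the fiber are algebraic integers. As $1/2$ is not an algebraic integer, the fiber is empty.

\smallskip
Thus $\dim S/I(f)=n=r-c$. The equivalence now follows from Proposition \ref{yes}, Lemma \ref{obstruction} and Proposition \ref{no}.
\end{pf}

To pass from projective schemes to arbitrary ones we use two results of Poonen.

\begin{thm}[{[Po09]}]
\label{poonen}
Let $k$ be a number field.

{\rm (a)} If there is an algorithm to decide whether a smooth projective geometrically integral $k$-variety has a $k$-point, then there is one for arbitrary $k$-varieties.

{\rm (b)} If $V$ is an open subvariety of a projective $k$-variety $\overline V$, there are a projective $k$-variety $Y$ and a morphism $Y\to\overline V$ under which the image of $Y(k)$ is $V(k)$.
\end{thm}

\begin{pf}[Proof of Corollary \ref{hard}]
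(a) Given integers $a_1,\ldots,a_s$, it is NP-complete to decide whether $\sum\pm a_i=0$ for some choice of signs [Ka72]. This happens exactly when the forms $t_i^2-t_1^2$ and $(\sum a_it_i)^2$ have a nonzero common solution in $K^s$. Now apply Theorem \ref{explicit}.

(b) Suppose that problem 1 is solvable. By Buchberger's criterion, an ideal $I$ generated by quadrics has a quadratic initial ideal for given variables and order if and only if $\ini(I)_3=S_1\cdot\ini(I)_2$. This depends only on the order of the monomials of degree $\leq3$. There are finitely many such orders, and since each is given by a weight vector they can be listed by linear programming. For each of them, the changes of variables that satisfy the condition form a constructible subset of $GL_r$, described by the vanishing and nonvanishing of explicit minors. We can decide whether one of these sets has a $k$-point, so problem 2 is solvable.

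Problem 3 is a special case of problem 2. Finally suppose that problem 3 is solvable. Given a projective $k$-variety $Z$, we can find a system as in the proof of Theorem \ref{main} by running through the countable set ${\cal A}(k)$: nondegeneracy and the Jacobian condition are statements over $\bar k$ that can be tested by elimination. So we can decide whether $Z(k)$ is empty, and Theorem \ref{poonen}(a) solves problem 1.
\end{pf}

Because $I(f)$ depends polynomially on $f$ and is always a complete intersection, Theorem \ref{explicit} turns any family of systems $f$ into a flat family of Koszul algebras.

\begin{ex}{3}
Let $k$ have characteristic 0, and let $B\subset\Aff^N$ be the closed set defined by $F_1,\ldots,F_m$. The forms $F_l\,t_1^2$ give a flat family of complete intersections of quadrics over $\Aff^N$. The members that admit a quadratic initial ideal are exactly those over $B$.
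\end{ex}

\begin{ex}{4}
Let $E\subset\ZZ$ be recursively enumerable, for instance the set of primes. By Matiyasevich's theorem [Ma70] and [BhBu26], there are an affine $\QQ$-variety $V$ and a morphism $V\to\Aff^1$ under which the image of $V(\QQ)$ is $E$. Let $\overline V$ be the closure of its graph in some $\PP^N\times\PP^1$. Theorem \ref{poonen}(b) gives a projective variety $Y\to\PP^1$ whose fiber over $a\in\QQ$ has a rational point exactly when $a\in E$. In a suitable embedding the fibers over $\Aff^1$ are defined by quadratic forms with coefficients in $\QQ[a]$. We obtain a flat family of complete intersections of quadrics $I_a$ such that, for $a\in\QQ$,
$$\Delta_\QQ(I_a)=2\quad\Longleftrightarrow\quad a\in E .$$
\end{ex}

\section{A criterion in dimension zero}
\label{dimzero}

In this section $k$ is algebraically closed of characteristic 0. For Artinian rings, Lemma \ref{obstruction} asks for the square of a linear form in $I$. In a complete intersection these squares can be located by linear algebra.

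\begin{lem}
\label{squares}
If $I$ is generated by a regular sequence of quadrics, then $N(I)$ is spanned by the linear forms $\ell$ with $\ell^2\in I$.
\end{lem}

\begin{pf}
If $\ell^2\in I$, then the quartic $\ell^4$ shows that $\ell\in N(I)$.

Conversely let $F\neq0$ be a quartic whose second partial derivatives span a subspace $Q\subset I_2$, and let $W$ be the span of its third partial derivatives. Then $F\in{\rm Sym}^4W$. We regard $F$ as a symmetric 4-linear form on $V=W^*$; no nonzero $a\in V$ has $F(a,-,-,-)=0$. We must show that $W$ is spanned by forms whose squares lie in $Q$.

Let $\phi:V\times V\to Q^*$ be the symmetric bilinear map given by the polar forms of the elements of $Q$. The radical of $F$, as a bilinear form on ${\rm Sym}^2V$, is the annihilator of $Q$. So there is a nondegenerate symmetric form on $Q^*$ with
$$F(a,b,c,d)=\langle\phi(a,b),\phi(c,d)\rangle .$$
Linearly independent elements of $I_2$ form a regular sequence, so a basis of $Q$ is algebraically independent. By the Jacobian criterion there is an $e\in V$ such that $\phi(e,-):V\to Q^*$ is surjective. If $\phi(e,a)=0$, then
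$$\langle\phi(a,b),\phi(e,c)\rangle=\langle\phi(e,a),\phi(b,c)\rangle=0$$
for all $b$ and $c$. This gives $\phi(a,-)=0$, and hence $a=0$. Thus $\phi(e,-)$ is an isomorphism.

Define a product on $V$ by $\phi(e,ab)=\phi(a,b)$. It is commutative, with identity $e$. We have
$$\langle\phi(e,(ab)c),\phi(e,d)\rangle=F(ab,c,e,d)=\langle\phi(e,ab),\phi(c,d)\rangle=F(a,b,c,d).$$
The last expression is symmetric in $a,b,c$, so the product is associative.

A basis of $Q$ is a regular sequence of $\dim V$ quadrics on $V$, so these quadrics have no nonzero common zero. In other words $a^2\neq0$ for $a\neq0$. The algebra $V$ is therefore reduced, and is a product of copies of $k$. Its characters $\chi$ form a basis of $V^*=W$. The elements of $Q$ are exactly the functions $a\mapsto\psi(a^2)$ with $\psi\in V^*$, and $\chi(a^2)=\chi(a)^2$. So $\chi^2\in Q$ for every character $\chi$.
\end{pf}

\begin{rem}
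The use of a vector $e$ of maximal rank is modeled on the proof of E.~Cartan's theorem on exteriorly orthogonal quadratic forms, as in Moore's theory of flat bilinear forms [Mo77]. The regular sequence takes the place of the definite inner product used there.
\end{rem}

\begin{pf}[Proof of Theorem \ref{artinian}]
Call an ideal $I\subset S$ {\bf triangular} if there is a chain of subspaces $0=W_0\subset W_1\subset\cdots\subset W_l=S_1$ with
$$\dim W_i/W_{i-1}\leq1,\qquad W_i^2\subset I+(W_{i-1}).$$
For an Artinian complete intersection of quadrics, this is equivalent to admitting a quadratic initial ideal. Indeed, if $\ini(I)$ is quadratic for variables $x_1>\cdots>x_r$, then it contains every $x_i^2$, and as in Lemma \ref{obstruction} we get $x_i^2\in I+(x_{i+1},\ldots,x_r)$. Conversely, these relations imply that the reverse lexicographic initial ideal contains $(x_1^2,\ldots,x_r^2)$. The two ideals both have colength $2^r$, so they are equal.

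By Lemma \ref{squares}, $N(I)$ has a basis $\ell_1,\ldots,\ell_d$ with $\ell_i^2\in I$. These $d$ squares are linearly independent, so $I^{(1)}$ is generated by $r-d$ quadrics in $r-d$ variables. It is again an Artinian complete intersection. The image of a chain for $I$ is a chain for $I^{(1)}$. In the other direction, the spaces $\langle\ell_1,\ldots,\ell_i\rangle$, followed by the preimages of the members of a chain for $I^{(1)}$, form a chain for $I$. So $I$ is triangular if and only if $I^{(1)}$ is, and by induction if and only if $I^{(r)}$ is.

If $S^{(r)}=k$, then $I^{(r)}$ is triangular. Otherwise the process has become stationary at a ring with at least one variable, and $N(I^{(r)})=0$. Then $I^{(r)}$ contains no nonzero square of a linear form, so it is not triangular.
\end{pf}

\end{document}
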